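\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\nb}{nb}
\def\R{\mathcal{R}}
\def\U{\mathcal{U}}
\def\W{\mathcal{W}}
\def\Z{\mathcal{Z}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\newcommand{\step}[2]{\par\vskip5mm\noindent\emph{Step #1:} #2\par\medskip}

\begin{document}

\title{Universal Cycles for Unlabelled Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A universal cycle for unlabelled graphs is a cyclically ordered graph in which each isomorphism type of graph on $n$ vertices is induced by exactly one set of $n$ consecutive vertices. We construct one for every sufficiently large $n$. This proves a conjecture of Brockman, Kay and Snively for all but finitely many $n$. We also find the logarithm of the number of these cycles asymptotically.
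\end{abstract}

\section{Introduction}

A \emph{de Bruijn cycle} \cite{dB} is a cyclic binary word in which a sliding window of length $n$ shows every binary $n$-tuple once. Chung, Diaconis and Graham \cite{CDG} asked for similar listings of other families, such as permutations, subsets and partitions, and called them \emph{universal cycles}, or \emph{ucycles}.

Brockman, Kay and Snively \cite{BKS} carried the notion over to graphs. Take a graph with vertex set $\mathbb{Z}$ which is invariant under translation by $N$ and has no edge $ij$ with $|i-j|\geq n$. Its \emph{windows} are the subgraphs induced by $\{i+1,\dots,i+n\}$ for $0\leq i<N$. The graph is a ucycle for a family of $N$ graphs if each member of the family appears as exactly one window. When $N\geq2n$ we may equally well regard it as a graph on $N$ cyclically ordered vertices.

It is shown in \cite{BKS}, using Euler tours, that ucycles exist for all labelled graphs on $n$ vertices and for several other labelled families. Our subject is the unlabelled problem. From now on $N$ is the number of isomorphism classes of graphs on $n$ vertices, and we want one window in each class. Brockman, Kay and Snively conjectured that this is possible for every $n\neq2$, having found examples for $n=3$ and $n=4$. Cantwell, Geraci, Godbole and Padilla \cite{CGGP} later gave graph ucycles for further families. Kirsch, Sibley and Sprangel \cite{KSS} proved a relaxed version for unlabelled graphs, in which a class may occur more than once. As far as we know, the conjecture itself has not been proved for any infinite set of $n$.

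\begin{theorem}
For all sufficiently large $n$ there is a ucycle in which every graph on $n$ vertices is isomorphic to exactly one window.
\end{theorem}

The Euler tour argument does not apply directly, because we first have to decide which labelling of each graph to use. Johnson \cite{J} met the same difficulty with order-isomorphism classes when constructing ucycles for permutations over $n+1$ symbols. He arranged the representatives in short cycles, and used the freedom in choosing them to make these cycles overlap so that they could be linked. We take this plan from his paper. His short cycles come from rotating a word, which is of no use here since rotating a graph does not change its class. Instead we choose the labellings so that most classes fall into long walks. We then link on short cycles, which come in interchangeable pairs, to pick up whatever is left over.

The second part is an instance of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Probabilistic methods were used to find ucycles for subsets by Glock, Joos, K\"uhn and Osthus \cite{GJKO}. A feature special to our problem is that a very symmetric graph has few essentially different continuations, sometimes only $n$. These graphs need a separate argument, which takes up about half of the proof.

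The next section contains the construction, and in the last section we use it to estimate the number of ucycles. We have not computed how large $n$ must be, and the finitely many $n\geq5$ below our threshold remain open. For a small example take $n=3$, and join $i$ to $i+1$ and $i+2$ whenever $i\equiv2,3\pmod4$. The four windows have $1$, $3$, $2$ and $0$ edges.

\section{Constructing a Universal Cycle}

We start with some definitions and the results which we shall quote.

A \emph{class} is an isomorphism class of graphs on $n$ vertices. The \emph{transition graph} of \cite{BKS} is a directed multigraph. Its vertices, which we call \emph{states}, are the graphs on $[n-1]$. Its \emph{arcs} are the graphs $G$ on $[n]$. The arc $G$ has initial state $G-n$ and final state $G-1$, relabelled in order. A walk is \emph{rainbow} if its arcs lie in distinct classes. A ucycle is the same thing as a rainbow closed walk of length $N$. We will use two simple features of the transition graph. Closed walks with a common state can be \emph{linked} there into one closed walk. Also, two arcs which differ only in the pair $\{1,n\}$ are parallel.

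Logarithms are to base 2, $n$ is large, and \emph{with high probability} means with probability $1-n^{-\omega(1)}$. We fix
\begin{gather*}
a=\lceil n^{1/100}\rceil,\qquad w=a^3,\qquad t'=\lceil\log^3n\rceil,\qquad t=\lceil\log^6n\rceil,\\
p=3n,\qquad\rho=n^{-20},\qquad\varepsilon=n2^{1-n}.
\end{gather*}

We write $\nb(u)$ for the neighbourhood of $u$. The \emph{distance} between vertices $u$ and $v$ always means $|\nb(u)\triangle\nb(v)|$. A third vertex \emph{separates} $u$ and $v$ if it is adjacent to exactly one of them. The \emph{trace} of $u$ on a set $S$ is $\nb(u)\cap S$. If $x\subseteq V(A)$ then $A+x$ is the graph $A$ with a new vertex whose neighbourhood is $x$. A \emph{card} of $G$ is a graph $G-v$.

A \emph{$\tau$-shift} of $G$ is an isomorphism $\sigma$ from some $G-X$, where $|X|\leq\tau$, onto an induced subgraph of $G$. The inverse of a $\tau$-shift is a $\tau$-shift. A vertex is \emph{$\tau$-movable} if some $\tau$-shift sends it to a different vertex, and $G$ is \emph{$\tau$-rigid} if it has no such vertex. A $1$-rigid graph is asymmetric, and so are all its cards. Hence, for every $1$-rigid class $h$ and every graph $A$ on $n-1$ vertices, at most $n$ sets $x$ have $A+x\in h$. That is,
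\begin{equation}\label{atom}
\PP(A+x\in h)\leq\varepsilon\quad\text{for uniformly random }x.
\end{equation}

We quote the following results.
\begin{itemize}
\item (Chernoff and Hoeffding; see \cite[Chapter 2]{JLR}.) Let $X$ be a sum of independent random variables with values in $[0,c]$, and let $\EE X\leq\nu$. Then $\PP(X\geq(1+\theta)\nu)\leq\exp(-\theta^2\nu/(3c))$ for $0<\theta\leq1$. A sum of $m$ independent indicators differs from its mean by $d$ or more with probability at most $2\exp(-2d^2/m)$.
\item (Janson; see \cite[Chapter 2]{JLR}.) Let $X$ count the members of a finite list of sets which lie inside a random set with independently chosen elements. Let $\overline\Delta$ be the expected number of ordered pairs of intersecting members, possibly equal, which both do so. Then $\PP(X\leq\EE X/2)\leq\exp(-(\EE X)^2/(8\overline\Delta))$.
\item (Beck and Fiala \cite{BF}.) Suppose that every column of a real matrix $M$ has $\ell_1$-norm at most $d$. Then the entries of any real vector $y$ can be rounded up or down to integers so that no entry of $My$ changes by more than $d$.
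\item (Haxell \cite{H}.) If a graph of maximum degree at most $d\geq1$ is partitioned into parts of size at least $2d$, then some independent set meets every part.
\item (Livingstone and Wagner \cite{LW}.) For a permutation group on $m$ points, the number of orbits on $i$-sets is non-decreasing for $0\leq i\leq m/2$.
\end{itemize}

We shall repeatedly need to make many choices which do not interfere with each other. The following lemma does this.

\begin{lemma}\label{select}
Suppose that each of finitely many tasks $i$ has a random outcome $X_i$ with finite range, and that each outcome occupies at most $\ell$ classes. Suppose that the \emph{load} $\sum_i\PP(X_i\text{ occupies }h)$ of each class $h$ is at most $1/(9\ell^2)$. Let $(f_\alpha)$ be a finite, possibly empty, family of non-negative functions on outcomes with $\sum_\alpha f_\alpha\leq1$. Then there are possible outcomes $x_i$ which occupy pairwise disjoint sets of classes and satisfy, for all $\alpha$,
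\[
\sum_if_\alpha(x_i)\leq9\ell^2\sum_i\EE f_\alpha(X_i)+\ell+2.
\]
\end{lemma}

\begin{proof}
Form a matrix with a column for each task $i$ and possible outcome $x$ of that task. It has an indicator row for each task, an indicator row for each class, and a row for each $f_\alpha$. The columns have $\ell_1$-norm at most $\ell+2$. Round the numbers $9\ell^2\PP(X_i=x)$ by the Beck--Fiala theorem, and take that many copies of each outcome. Every task has at least $9\ell^2-\ell-2\geq2\ell(\ell+2)$ copies, and every class is occupied by at most $\ell+3$ copies. The bound on $f_\alpha$ holds even for the sum over all copies. Each copy shares a class with at most $\ell(\ell+2)$ others, so Haxell's theorem gives the required choice.
\end{proof}

Here is the plan. In Steps 1 and 2 we extend each nearly symmetric graph to a walk whose end arcs are $t$-rigid. In Step 3 we set aside a reservoir of classes through which such ends can be connected. In Step 4 we give each reservoir class a short cycle, to be linked on if the class is not otherwise used. Step 5 covers all other classes by walks, and Step 6 joins everything together.

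\medskip
\noindent\emph{Proof of Theorem 1.}

\step{1}{Adding one vertex}

Let $A$ be a graph on $n-1$ vertices, and let $\ext(A)$ be the number of orbits of $\Aut(A)$ on subsets of $V(A)$. Considering sizes shows that $\ext(A)\geq n$. Call $A$ \emph{poor} if $\ext(A)\leq2^w$, and \emph{rich} otherwise.

For a subgroup $\Gamma$ of $\Aut(A)$, choose uniformly a pair $(\gamma,x)$ with $\gamma\in\Gamma$, $x\subseteq V(A)$ and $\gamma x=x$. Let $\mu_\Gamma$ be the distribution of $x$; this way of sampling orbits is due to Dixon and Wilf \cite{DW}. The probability of $x$ is proportional to the order of its stabiliser $\Gamma_x$, so all orbits of $\Gamma$ are equally likely. Given $\gamma$, each cycle of $\gamma$ lies in $x$ independently with probability $1/2$. We write $\mu_A$ for $\mu_{\Aut(A)}$.

We make two observations. The second is a familiar device; see Babai \cite{B}.
\begin{itemize}
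\item[(O1)] If the pointwise stabiliser of $S$ in $\Aut(A)$ preserves each of $q$ disjoint non-empty sets, then $\ext(A)\geq2^qn^{-|S|}$. Indeed, their unions lie in distinct orbits of the stabiliser, whose index is at most $n^{|S|}$. In particular this applies if there are $q$ different traces on $S$.
\item[(O2)] In a graph on at most $n$ vertices, any set of vertices with pairwise distances at least $r$ has distinct traces on some $S$ with $|S|\leq2(n/r)\log n$. Indeed, $\lceil2(n/r)\ln n\rceil$ random vertices fail for a given pair with probability at most $n^{-2}$.
\end{itemize}

Say that $x$ \emph{splits} a pair of vertices if it contains exactly one of them.

\begin{lemma}\label{split}
For any set of pairs of vertices of $A$, the $\mu_A$-probability that $x$ splits at least one sixth of them is at least $1/5$.
\end{lemma}

\begin{proof}
By Markov's inequality applied to the unsplit pairs, it is enough to show that each pair $\{u,v\}$ is split with probability at least $1/3$. Let $\Gamma=\Aut(A)$, and let $c(\gamma)$ be the number of cycles of $\gamma$. Let $\alpha$ be the sum of $2^{c(\gamma)}$ over those $\gamma\in\Gamma$ which have $u$ and $v$ in the same cycle, and let $\beta$ be the sum over the rest. Multiplying by the transposition $\pi=(u\,v)$ adds a cycle in the first case and removes one in the second. So
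\[
2\alpha+\beta/2=\sum_{\gamma\in\Gamma}2^{c(\pi\gamma)}=\sum_x|\{\gamma\in\Gamma:\gamma x=\pi x\}|\leq\sum_x|\Gamma_x|=\alpha+\beta.
\]
Thus $\alpha\leq\beta/2$, and the pair is split with probability $\beta/(2\alpha+2\beta)\geq1/3$.
\end{proof}

Call $x$ \emph{$r$-crowded} if $|x\triangle\nb(u)|\leq r$ for more than $w$ vertices $u$ of $A$. Put $r_0=n/w^3$. If $A$ is poor, we call $x$ \emph{admissible} when it is not $r_0$-crowded. If $A$ is rich, every $x$ is admissible.

\begin{lemma}\label{poor}
\begin{enumerate}
\item[(i)] If $A$ is poor and $r\geq1$, then the $\mu_A$-probability that $x$ is $r$-crowded is at most $20w^2r/n$.
\item[(ii)] A graph $H$ on $n$ vertices has at most $w^5$ vertices $z$ such that $H-z$ is poor and $\nb(z)$ is admissible for $H-z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Form an auxiliary graph on $V(A)$ by joining vertices at distance at most $2r$. Its components are permuted by $\Aut(A)$. The stabiliser of $u$ preserves each level of a breadth-first search from $u$ in this graph. By (O1) there are at most $w+\log n\leq2w$ levels. So any two vertices of a component are at distance at most $4wr$.

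Call a component \emph{large} if it has more than $w$ vertices. There are at most $w$ large components. Otherwise, for each $I\subseteq[w+1]$ we could find a set whose non-empty intersections with components have precisely the sizes in $I$, and this would give $2^{w+1}$ orbits.

For a large component $C$, let $Y_C$ be the set of vertices adjacent in $A$ to more than half of $C$. This set minimises $\sum_{u\in C}|Y\triangle\nb(u)|$ over all $Y$, so $|Y_C\triangle\nb(u)|\leq4wr$ for some $u\in C$. The vertices which witness that $x$ is $r$-crowded all lie in one large component $C$. Hence $x=Y_C\triangle y$ with $|y|\leq9wr$.

The map $(C,y)\mapsto Y_C\triangle y$ commutes with $\Aut(A)$. There are at most $w\ext(A)$ orbits of pairs $(C,y)$ with $C$ large and $y$ arbitrary. By the Livingstone--Wagner theorem, applied to the stabiliser of each $C$, the proportion of these orbits with $|y|\leq9wr$ is at most $(9wr+1)/(n/2)\leq20wr/n$. This proves (i).

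(ii) Let $Q$ be the set of these vertices, and let $z_0\in Q$. Each member of $Q$ has at most $w$ other vertices within distance $r_0$ in $H$. So we can greedily find at least $|Q|/(w+1)-1$ vertices of $H-z_0$ whose pairwise distances there are at least $r_0/2$. Since $H-z_0$ is poor, (O1) and (O2) give $|Q|/(w+1)-1\leq w+4w^3\log^2n$. Thus $|Q|\leq w^5$.
\end{proof}

Call $A$ \emph{$\tau$-diverse} if, for every $X\subseteq V(A)$ with $|X|\leq\tau+1$, there is a set $S\subseteq V(A)\setminus X$ on which the vertices outside $X$ have at least $2w+2|S|\log n$ different traces. By (O1), such a graph is rich.

\begin{lemma}\label{diverse}
Let $A$ be $\tau$-diverse, where $\tau\leq a$, and let $\Gamma$ be a subgroup of $\Aut(A)$. The $\mu_\Gamma$-probability that the new vertex of $A+x$ is $\tau$-movable is at most $2^{-w}$.
\end{lemma}

\begin{proof}
Fix a set $S$ for each $X$ as in the definition. Suppose that a $\tau$-shift $\sigma$ sends the new vertex $z$ to $u\neq z$. Let $X$ be the set of vertices of $A$ at which $\sigma$ is undefined or takes the value $z$, and let $X'=V(A)\setminus\sigma(V(A)\setminus X)$. Then $|X'|=|X|\leq\tau+1$. Partition $V(A)\setminus X$ into $P_1,\dots,P_q$ according to traces on $S$.

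The set $\sigma(P_i)$ consists of the vertices of $A-X'$ with the corresponding trace on $\sigma(S)$, and $|x\cap P_i|=|\nb(u)\cap\sigma(P_i)|$. So, given $X$, the vector $(|x\cap P_i|)_i$ is determined by $X'$, $u$ and the restriction of $\sigma$ to $S$. It therefore has at most $n^{\tau+2+|S|}$ possible values.

Let $\Delta$ be the pointwise stabiliser of $X\cup S$ in $\Gamma$. Each $P_i$ is a union of cycles of any element of $\Delta$, so each value of the vector has $\mu_\Delta$-probability at most $2^{-q}$. Also $|\Delta_x|\leq|\Gamma_x|\leq n^{\tau+1+|S|}|\Delta_x|$, and so $\mu_\Gamma\leq n^{\tau+1+|S|}\mu_\Delta$. Now use $n^{2|S|}2^{-q}\leq2^{-2w}$ and sum over the at most $n^{\tau+1}$ sets $X$. The probability is at most $n^{3\tau+4}2^{-2w}\leq2^{-w}$.
\end{proof}

For a graph $G$ on $[n]$ and a set $F$ of pairs, let $G^F$ be obtained by deciding the pairs in $F$ afresh with independent fair coins. Call $F$ \emph{tidy} if it consists of all pairs meeting some non-empty set of vertices, possibly together with some pairs at one further vertex.

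\begin{lemma}\label{rigid}
Let $F$ be tidy. If $G$ is $t$-rigid then $G^F$ is $t'$-rigid with high probability. If $G$ is $t'$-rigid then $G^F$ is $1$-rigid with high probability. A uniformly random graph on $[n]$ is $t$-rigid with high probability.
\end{lemma}

\begin{proof}
Let $H$ be the random graph in question, let $\tau\in\{t',1,t\}$ be the rigidity we want, and put $y=\lceil\tau\log^2n\rceil$. One of the following two cases applies.

Suppose first that all pairs meeting some set $Y$ of $y$ vertices are random. With high probability, any two vertices outside $Y$ are separated by at least $\tau+3$ vertices of $Y$. This makes $H-z$ $\tau$-diverse for each $z\in Y$, as we can take $S=Y\setminus(X\cup\{z\})$. The set $\nb(z)$ is uniform and independent of $H-z$. So Lemma \ref{diverse}, with $\Gamma$ trivial, shows that with high probability no vertex of $Y$ is $\tau$-movable. If a $\tau$-shift now sent $u$ to $u'\neq u$, then $u,u'\notin Y$ and the shift would fix a vertex separating them. This is impossible.

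In the other case $G$ is $20y$-rigid, and every pair in $F$ meets a set $Y$ of at most $y$ vertices. Any two vertices of $G$ are separated by more than $20y$ others, since otherwise transposing them gives a $20y$-shift. Each of these still separates them in $H$ with probability at least $1/2$, independently. So with high probability any two vertices of $H$ are separated by more than $2y$ vertices outside $Y$. Let $\sigma$ be a $\tau$-shift of $H$, and let $B$ be the set of vertices outside $Y$ which it maps to vertices outside $Y$. Its restriction to $B$ is a $3y$-shift of $G$, and so is the identity. If $\sigma(u)=u'\neq u$ then no vertex of $B$ separates $u$ and $u'$. But $B$ omits at most $\tau+y\leq2y$ vertices outside $Y$, a contradiction.
\end{proof}

\step{2}{Escaping from nearly symmetric graphs}

Call a class \emph{bad} if it is not $t$-rigid, and identify each bad class with a fixed graph $g$ in it. Put
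\[
b=\lceil8\log n\rceil,\qquad T=t+2(t+1)b,\qquad k=(T+t+3)b.
\]
These numbers are bounded by powers of $\log n$, so they are much smaller than $a$.

Call a vertex of $g$ \emph{redundant} if it has at least $a$ other vertices within distance $a^2$, and at least $2a^3$ other vertices within distance $a^4$. Call $g$ \emph{flat} if it has at least $2k+2$ redundant vertices. In each bad $g$ choose distinct vertices $v^+_1,\dots,v^+_{k+1},v^-_1,\dots,v^-_{k+1}$. If $g$ is flat we take all of them to be redundant. Otherwise we require only that $v_1^+$ and $v_1^-$ are $t$-movable. This is possible because the image of a moved vertex is also movable.

An \emph{arm} of $g$ consists of a sign, which we omit from the notation $v_j^\pm$, and graphs
\[
G_0=g,\qquad A_j=G_{j-1}-v_j\ \ (j\leq k+1),\qquad G_j=A_j+x_j\ \ (j\leq k).
\]

If $g$ is not flat then every $A_j$ is $T$-diverse, whatever the sets $x_j$ are. To see this, note that for $(\beta,r)=(a,a^2)$ or $(\beta,r)=(2a^3,a^4)$, at least $n/3$ vertices of $g$ have fewer than $\beta$ others within distance $r$. So at least $n/(3\beta)$ vertices have pairwise distances greater than $r$. After deleting $v_1,\dots,v_j$ and any $T+1$ further vertices from $g$, at least $n/(4\beta)$ of them remain, with pairwise distances at least $r/2$. By (O2) they have distinct traces on a set $S$ of remaining vertices with $|S|\leq4(n/r)\log n$. Since $r/\beta\geq a/2$, we have $n/(4\beta)\geq2w+2|S|\log n$, as required.

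\begin{lemma}\label{arms}
We can give every bad class two arms of each sign so that:
\begin{enumerate}
\item[(i)] the graphs $G_1,\dots,G_k$ of all the arms lie in distinct classes, forming a set $\U$;
\item[(ii)] every $G_k$ is $t$-rigid;
\item[(iii)] each asymmetric graph is isomorphic to $A_{k+1}$ for at most $2^{-w/3}2^{n-1}$ arms;
\item[(iv)] for every $A$ and uniformly random $x$, the probability that $A+x$ lies in a $1$-rigid class of $\U$ is at most $2^{-w/3}$.
\end{enumerate}
\end{lemma}

Note that $\U$ is allowed to contain bad classes. We deal with this in Step~5.

\begin{proof}
At stage $j$ we choose $x_j$ for all arms at once. Put $\delta_j=n^{2j}2^{-w/2}$. We will ensure the following.
\begin{itemize}
\item[(I)] For every $A$, the $\mu_A$-probability that $x$ is admissible and $A+x$ lies in a class chosen at stage $j$ is at most $n^{-1/2}$.
\item[(II)] For every rich $A$, the $\mu_A$-probability that $A+x$ lies in a class chosen at stage $j$ by an arm whose $A_j$ is rich is at most $\delta_{j+1}/2$.
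\end{itemize}

Suppose that $j\leq k+1$ and that the stages before $j$ are complete. Let $d_j(A)$ be the number of arms with $A_j\cong A$. We claim that
\begin{equation}\label{arrive}
\frac{d_j(A)}{\ext(A)}\leq
\begin{cases}
\delta_j&\text{if $A$ is rich,}\\
160a^{10}/n&\text{if $A$ is poor.}
\end{cases}
\end{equation}
Each such arm has $G_{j-1}\cong A+x$, where $x$ corresponds to $\nb(v_j)$. Each class is that of $G_{j-1}$ for at most four arms, and for at most one if $j>1$.

If $A$ is poor then the arm comes from a flat graph. Since $v_j$ was redundant in $g$, the set $x$ is $2a^4$-crowded, and Lemma \ref{poor}(i) gives the claim.

Now let $A$ be rich. For an arm from a flat graph, $x$ differs from some neighbourhood in $A$ in at most $2a^2$ places. So there are at most $4n^{2a^2+1}\leq\delta_j\ext(A)/2$ such arms. If there are other arms then $A$ is $T$-diverse. For $j=1$ there are at most $4\cdot2^{-w}\ext(A)$ of them, by Lemma \ref{diverse}. For $j>1$ their graphs $A_{j-1}$ were rich, so there are at most $\delta_j\ext(A)/2$ of them by (II). This proves \eqref{arrive}.

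Divide the $k$ stages into $T+t+3$ \emph{rounds} of $b$ stages each. A pair of vertices of $A_j$ is \emph{pending} if both were present before the current round and no vertex added in this round separates them. At stage $j\leq k$ we allow a set $x$ for a given arm if:
\begin{itemize}
\item it splits at least one sixth of the pending pairs;
\item it is admissible, and the class of $A_j+x$ was not chosen at an earlier stage;
\item in the case that $A_j$ is $T$-diverse, the new vertex of $A_j+x$ is not $T$-movable.
\end{itemize}
By Lemmas \ref{split}, \ref{poor}(i) and \ref{diverse}, together with (I), the allowed sets have $\mu_{A_j}$-probability at least $1/5-20/w-2^{-w}-kn^{-1/2}\geq1/10$.

Make each arm a task. Its outcome $x$ has distribution $\mu_{A_j}$ conditioned on being allowed, and occupies the class of $A_j+x$. Each orbit has probability at most $10/\ext(A_j)$. The ways of obtaining a class $h$ from an isomorphism type $A$ and an orbit of sets $x$ correspond to the vertex orbits of $h$. So by \eqref{arrive}, the arms with $A_j$ rich put a load of at most $10n\delta_j$ on $h$. By \eqref{arrive} and Lemma \ref{poor}(ii), the others contribute at most $1600a^{10}w^5/n=O(n^{-3/4})$. The total load is at most $n^{-2/3}$.

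For each isomorphism type $A$, let $c_A$ be the number of admissible orbits of $A$ which give the class occupied by an outcome. Apply Lemma \ref{select} with $\ell=1$ and the following functions. For poor $A$ take $c_A/(3w^5)$. For rich $A$ take $c_A/(3n)$, and also the function which equals $c_A/(3n)$ for arms with $A_j$ rich and is zero for the others. These sum to at most 1, by Lemma \ref{poor}(ii) again.

We obtain distinct classes for all the arms. The number of orbits counted in (I) is at most $9n^{-2/3}\ext(A)+9w^5$ if $A$ is poor, and at most $9n^{-2/3}\ext(A)+9n$ if $A$ is rich. The number counted in (II) is at most $90n\delta_j\ext(A)+9n$. Since $\ext(A)\geq n$ always, and $\ext(A)>2^w$ for rich $A$, both (I) and (II) follow. This completes stage $j$.

Property (i) holds by construction. An asymmetric $A$ is rich and has $\mu_A$ uniform, so (iii) follows from \eqref{arrive}. Property (iv) follows by summing (II) over $j$, because all cards of a $1$-rigid graph are asymmetric.

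It remains to prove (ii). Since $(5/6)^bn^2<1$, no pair is pending at the end of a round. Added vertices are never deleted. Once $T+2$ rounds are complete, any set of $T+1$ vertices misses the set $S$ added in one of them, and the surviving vertices of $g$ have distinct traces on $S$. So $A_j$ is $T$-diverse throughout the last $t+1$ rounds. Call the vertices added in these rounds \emph{late}. No late vertex was $T$-movable when it was added.

Let $\sigma$ be a $t$-shift of $G_k$, and let $Q$ consist of the vertices which it moves together with their images. Suppose that $Q$ contains a late vertex, and let $z$ be the last of these to be added, say at stage $j$. Inverting $\sigma$ if necessary, we may assume that it moves $z$. Then $\sigma(z)\in V(G_j)$. Restrict $\sigma$ to the vertices of $G_j$ which it maps into $G_j$. This omits at most $t+2(k-j)\leq T$ vertices of $G_j$, so $z$ was $T$-movable, a contradiction.

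Thus $Q$ contains no late vertex. The vertices added in one of the last $t+1$ rounds all lie in the domain of $\sigma$, and so are fixed by it. They separate any two vertices which are not late. Hence $Q$ is empty.
\end{proof}

\step{3}{Choosing a reservoir}

A \emph{bridge} from a state $A$ to a state $B$ is a walk of length $p=3n$ between them. To form a uniformly random bridge, write down the vertices of $A$, then $2n+1$ new vertices, then the vertices of $B$. Toss a coin for each pair which involves a new vertex and is fewer than $n$ places apart. The arcs of the bridge are the windows of this sequence.

No window meets both $A$ and $B$, and each window begins or ends with a new vertex. For any two windows, some new vertex lies in exactly one of them. Exposing the coins at that vertex last, we see from \eqref{atom} that two given windows lie in the same $1$-rigid class with probability at most $\varepsilon$.

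Call a state \emph{firm} if it is isomorphic to a card of a $t$-rigid graph. By Lemma \ref{rigid}, at least half of all states are firm. Call a class \emph{available} if it is $t'$-rigid and not in $\U$. Up to relabelling, each window of a random bridge between firm states is distributed as $G^F$, with $G$ $t$-rigid and $F$ tidy. So by Lemmas \ref{rigid} and \ref{arms}(iv), at least half of the bridges between two firm states are rainbow and use only available classes. Call these bridges \emph{good}.

Independently for each available class, put it in $\R^+$ with probability $\rho$, in $\R^-$ with probability $\rho$, and otherwise in neither. Give each class in $\R=\R^+\cup\R^-$ an independent uniformly random labelling, and call the resulting arcs $R_1,\dots,R_M$. We claim that the following hold with positive probability, for both signs.
\begin{itemize}
\item[(R1)] For every $A$ and uniformly random $x$, the class of $A+x$ is in $\R^\pm$ with probability at most $(1+1/n)\rho$.
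\item[(R2)] Between any two firm states, the proportion of bridges which are rainbow and use only classes of $\R^\pm$ is at least $\rho^p/4$.
\item[(R3)] For every tidy $F$ and $1$-rigid class $h$, we have $\sum_i\PP(R_i^F\in h)\leq4\rho$.
\item[(R4)] Some class in $\R$, say that of $R_1$, is $t$-rigid.
\end{itemize}

There are $2^{O(n^2)}$ conditions here, so it suffices to show that each fails with probability $\exp(-2^{\Omega(n)})$. The quantities in (R1) and (R3) are sums of independent terms, one for each available class, and each term is at most $\varepsilon$ by \eqref{atom}. The mean in (R1) is at most $\rho$. Resampling preserves the uniform distribution, so the mean in (R3) is at most $(2\rho/n!)\sum_G\PP(G^F\in h)=2\rho$, where the sum is over all graphs on $[n]$. The Chernoff bound deals with both. For (R4), a random graph is $t$-rigid and available with high probability, so there are more than $2^n$ such classes.

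For (R2), let $\Omega$ be the number of bridges between the two states. Let $X$ count the good ones whose classes all lie in $\R^\pm$, so that $\EE X\geq\Omega\rho^p/2$. Fix a good bridge, and consider $s$ specified windows of a random bridge. At least half of them end with a new vertex, or at least half begin with one. Expose the coins from left to right, or from right to left, accordingly. By \eqref{atom}, all $s$ windows lie in classes of the fixed bridge with probability at most $(p\varepsilon)^{s/2}$. Hence
\[
\overline\Delta\leq\Omega^2\rho^{2p}\sum_{s\geq1}p^s\rho^{-s}(p\varepsilon)^{s/2}\leq\Omega^2\rho^{2p}2^{-n/3},
\]
and Janson's inequality completes the proof of the claim. Fix a choice satisfying (R1)--(R4).

We need a measure of the demand which the end of a walk makes on the reservoir. For a state $A$ and a class $h\in\R^+$, take a uniformly random walk of length $p$ starting at $A$. Let $K^+(A,h)$ be $\rho^{-p}$ times the probability that all its classes lie in $\R^+$ and one of them is $h$. Define $K^-(A,h)$ in the same way, using $\R^-$ and walks ending at $A$. Since $(1+1/n)^p\leq21$, we obtain from (R1) and \eqref{atom} that
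\begin{equation}\label{Kmax}
K^\pm(A,h)\leq21p\varepsilon/\rho\leq2^{-n/2}.
\end{equation}
If $A$ is itself uniformly random, then each arc of the walk lies in $h$ with probability $n!2^{-\binom n2}$. Exposing the walk in both directions from that arc, and using (R1), gives
\begin{equation}\label{Ksum}
\sum_AK^\pm(A,h)\leq21p\rho^{-1}n!\,2^{1-n}.
\end{equation}

\step{4}{Interchangeable short cycles}

Let $B_i$ be the initial state of $R_i$, with indices modulo $M$. For each $i$ we build a random \emph{absorber}, consisting of two short closed walks and a walk from $B_i$ to $B_{i+1}$. All random choices are independent.

The closed walk $C$ consists of $R_i$ followed by a random bridge $H_1,\dots,H_p$ from the final state of $R_i$ back to $B_i$. The closed walk $C'$ is a random bridge $H'_1,\dots,H'_p$ from a uniformly random state $B'$ to itself. Thus $C$ has one more arc than $C'$.

List the pairs in $[n]$ lexicographically as $e_1,\dots,e_m$, where $m=\binom n2$. For $1\leq j\leq p$ and $0\leq s\leq m$, let $H_{j,s}$ agree with $H'_j$ on $e_1,\dots,e_s$ and with $H_j$ on the other pairs. Consider the sequence of classes of $H_{j,0},\dots,H_{j,m}$, and remove repetitions by erasing loops. This leaves a \emph{chain} of distinct classes $c_0,\dots,c_l$, with $H_j\in c_0$ and $H'_j\in c_l$.

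Each consecutive pair $c_{u-1},c_u$ is represented by graphs $H_{j,s-1},H_{j,s}$ which differ only in $e_s$. Relabel both by a permutation, depending only on $s$, which takes $e_s$ to $\{1,n\}$. They become parallel arcs, and we call this pair of arcs a \emph{switch}.

The \emph{spine} of the absorber starts at $B_i$, goes to $B'$, passes through all the switches of all $p$ chains in turn, and finishes at $B_{i+1}$. Consecutive stops are joined by random bridges. At each switch we remain free to use either arc.

The absorber occupies the classes of all the $H_{j,s}$ and of all arcs in the bridges of the spine. There are at most $n^5$ of these. Call the absorber \emph{valid} if:
\begin{itemize}
\item all these classes are $1$-rigid and lie outside $\U\cup\R$;
\item no two of these graphs are isomorphic, except possibly graphs $H_{j,s}$ with the same $j$.
\end{itemize}

A valid absorber can be used in two ways. When it is \emph{off}, we link $C'$ to the spine at $B'$, and use the arc in $c_{u-1}$ at every switch. When it is \emph{on}, we link $C$ to the spine at $B_i$, and use the arc in $c_u$ at every switch. Both settings give a rainbow walk from $B_i$ to $B_{i+1}$ which uses every class of every chain. The two walks use the same classes, except that the second also uses the class of $R_i$.

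We now check that valid absorbers can be chosen disjointly. Each $H'_j$ is uniformly random. So, up to relabelling, each $H_{j,s}$ is distributed as $R_i^F$ for some tidy $F$. A window of a bridge which overlaps a switch comes from some $H_{j,s}$ by resampling all pairs at a non-empty set of vertices, and this keeps $F$ tidy. Every other window of the bridges in the spine is distributed as $R_i^F$ or $R_{i+1}^F$ with $F$ tidy, where $F$ may be the set of all pairs. Let us count every possible switch, whether or not it survived the erasure of loops. It follows that, for any set $\mathcal S$ of classes, the probability that the absorber occupies a member of $\mathcal S$ is at most a sum of at most $n^5$ terms of the form
\[
\PP(R_i^F\text{ has its class in }\mathcal S)\quad\text{or}\quad\PP(R_{i+1}^F\text{ has its class in }\mathcal S),
\]
where the list of tidy sets $F$ does not depend on $i$. By Lemma \ref{rigid}, Lemma \ref{arms}(iv) and (R1), the first condition for validity therefore fails with probability $o(1)$.

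For the second condition, take any two graphs which are required to be non-isomorphic. One of them has a vertex whose coins do not affect the other. For $H_{j,s}$ and $H_{j',s'}$, take a new position lying in exactly one of the windows $j$ and $j'$; the same position serves in both $C$ and $C'$. If one of the graphs belongs to a bridge of the spine, condition on $C$ and $C'$ and use a new vertex of that bridge. So by \eqref{atom}, the probability that some such pair lies in a common $1$-rigid class is at most $n^{10}\varepsilon$.

Hence the absorber is valid with probability at least $1/2$. Condition each absorber on being valid. By (R3), the load on any class is at most $8n^5\rho\leq1/(9n^{10})$. Lemma \ref{select} gives valid absorbers which occupy disjoint sets of classes.

Placed end to end, they form a closed walk from $B_1$ to $B_1$, which we call the \emph{absorbing walk}. The state $B_1$ is firm by (R4). Let $\Z$ be the set of classes used when every absorber is on. Then $\R\subseteq\Z$ and $\Z\cap\U=\emptyset$. For any $\R'\subseteq\R$, some setting of the absorbers gives a rainbow walk which uses precisely the classes in $\Z\setminus\R'$.

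\step{5}{Covering the other classes}

We cover the classes outside $\Z$ by disjoint rainbow walks with firm ends, in such a way that the ends make little demand on the reservoir. We will use the following estimate.

Suppose that we have a family of independent random states, each a labelling of a given asymmetric graph. Suppose that no isomorphism type occurs more than $\eta2^{n-1}$ times, and that no member of the family takes any one value with probability more than $\kappa/(n-1)!$. By \eqref{Ksum}, the sum of $K^\pm(A,h)$ over the family has mean at most $\eta\kappa n^{23}$. So by \eqref{Kmax} and the Chernoff bound, with probability $1-\exp(-2^{\Omega(n)})$ we have
\begin{equation}\label{family}
\sum_{A\text{ in the family}}K^\pm(A,h)\leq2\eta\kappa n^{23}+n^{-200}\quad\text{for all }h\in\R^\pm.
\end{equation}

We deal with the bad classes first. Group the four arms of each bad $g\notin\Z$ into two pairs, each containing one arm of each sign. Order the vertices of $g$ with $v_1^+,\dots,v_{k+1}^+$ first, with $v_{k+1}^-,\dots,v_1^-$ last, and with the others between them in uniformly random order. Do this independently for each $g$. Given a pair of arms, append the new vertices of the positive arm successively on the right, and those of the negative arm on the left. This gives a walk of length $2k+1$ with middle arc $g$, whose other arcs are the graphs $G_j$ of the two arms. We call it a \emph{segment} of $g$. Its ends are firm, and its classes do not depend on the random order.

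Form a directed graph on the bad classes outside $\Z$, with $g\to g'$ if $g'$ occurs in a segment of $g$ other than as the middle arc. By Lemma \ref{arms}(i) every in-degree is at most 1, so the directed cycles, including loops, are disjoint. On each cycle choose one class, and discard the segment responsible for its outgoing edge on the cycle. For every other class discard either of its segments. The remaining segments define an acyclic directed graph.

Go through the classes in a topological order of this graph. Keep the segment of $g$ if and only if $g$ does not occur in a segment which has already been kept. The kept segments are rainbow, have no classes in common, avoid $\Z$, and cover every bad class outside $\Z$. By Lemma \ref{arms}(iii), the estimate \eqref{family} applies to their final states with $\eta=2^{-w/3}$ and $\kappa=n^{2k+1}$. It applies in the same way to their initial states.

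Let $\W$ be the set of classes which lie neither in $\Z$ nor in a kept segment. All of them are $t$-rigid. Put $L=n^{100}$. Independently give each class in $\W$ a uniformly random \emph{layer} in $[L]$ and a uniformly random \emph{root} vertex. We order the vertices of these graphs one layer at a time, always putting the root last. In layer 1 the other vertices are ordered uniformly at random.

Suppose that layer $i<L$ has been ordered. For each isomorphism type $A$, consider the classes in layer $i$ whose final state is isomorphic to $A$, and the classes in layer $i+1$ which give $A$ when the root is deleted. Among all ways of matching as many as possible of the first set with members of the second, choose one uniformly at random. Order each matched class in layer $i+1$ so that its initial state equals the final state of its partner. Order the non-root vertices of each unmatched class independently and uniformly at random. When all layers have been ordered, the matchings divide $\W$ into rainbow walks with firm ends.

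We claim that, given the layers, the orderings within any one layer are independent and uniform. Assume this for layer $i$. Condition also on the first vertices in layer $i$, the roots in layer $i+1$, and the matchings between these two layers. The final states in layer $i$ are then independent uniform labellings of known asymmetric graphs. Hence so are the initial states in layer $i+1$. Since the roots are independent and uniform, the claim follows.

For a fixed $A$, the sizes of the two sets being matched therefore have the same distribution. Each is a sum of at most $2^{n-1}$ independent indicators, with mean at most $2^{n-1}/L$. The same is true of the number of initial states of type $A$ in layer 1, and of final states of type $A$ in layer $L$. With high probability all of these numbers are within $2^{0.6n}$ of their means. In that case,
\begin{equation}\label{ends}
\begin{minipage}{0.82\textwidth}
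for each $A$, at most $2^n/L$ walks have a final state of type $A$ in layer $L$, and at most $2^{0.6n+1}$ have one in any other given layer.
\end{minipage}
\end{equation}
The same holds for initial states, with layer 1 in place of layer $L$.

Under the conditioning in the proof of the claim, the final states of the walks which stop in a given layer are independent and uniformly labelled. So are the initial states of the walks which start in a given layer. We may thus apply \eqref{family} to each layer separately, with $\kappa=1$ and with $\eta=2/L$ or $\eta=2^{2-0.4n}$.

Now collect the walks covering $\W$, the kept segments and the absorbing walk, and call these the \emph{pieces}. Add up the estimates above, using \eqref{Kmax} for the absorbing walk. With high probability, for every $h$ in $\R^+$ or $\R^-$ respectively,
\begin{equation}\label{demand}
\sum_{\text{pieces}}K^+(\text{final state},h)\leq n^{-60},\qquad\sum_{\text{pieces}}K^-(\text{initial state},h)\leq n^{-60}.
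\end{equation}
Fix an outcome for which \eqref{ends} and \eqref{demand} hold.

\step{6}{Joining the pieces}

Arrange the pieces in any cyclic order. For each piece we have the task of connecting its final state $A$ to the initial state $B$ of the next piece. We go through a random intermediate state, as in the routing scheme of Valiant and Brebner \cite{VB}. Choose a firm state $J$ uniformly. Then choose uniformly a rainbow bridge from $A$ to $J$ with classes in $\R^+$, and one from $J$ to $B$ with classes in $\R^-$.

A random bridge from $A$ to a uniformly random state is simply a uniformly random walk of length $p$ from $A$. At least half of the states are firm. So by (R2), the task uses a given $h\in\R^+$ with probability at most $8K^+(A,h)$. Similarly it uses a given $h\in\R^-$ with probability at most $8K^-(B,h)$. By \eqref{demand}, Lemma \ref{select} applies with $\ell=2p$. We can therefore make all the connections without using any class twice.

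Let $\R'$ be the set of classes used in the connections. Set the absorbers so that the absorbing walk uses precisely $\Z\setminus\R'$; this does not change its ends. The other pieces use each class outside $\Z$ exactly once. So the pieces and connections form a closed walk with exactly one arc in each class. This proves Theorem 1.\qed

\section{The Number of Universal Cycles}

Let $U(n)$ be the number of ucycles for unlabelled graphs on $n$ vertices, counted as graphs on $\mathbb Z$. Identifying translates would change this by a factor of $N$, which is too small to matter here. The matchings in Step 5 offer so much choice that the construction comes close to the trivial upper bound. In particular, $\log U(n)=(n-O(\log n))N$.

\begin{theorem}
For all sufficiently large $n$,
\[
\left(\frac{2^n}{n^{203}}\right)^N\leq U(n)\leq2^{(n-1)N}.
\]
\end{theorem}

\begin{proof}
A ucycle is determined by the edges from each of $N$ consecutive vertices to the following $n-1$ vertices. This gives the upper bound.

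For the lower bound, fix the choices in Steps 1--4 and the set of kept segments. Put $N_0=2^{\binom n2}/n!$. It is classical that $N=(1+O(n^22^{-n}))N_0$; see \cite[Chapter 9]{HP}.

Taking $F$ to be the set of all pairs in (R3) gives $|\R|\leq4\rho N_0$, so $|\Z|=O(n^{-15})N_0$. By Lemmas \ref{rigid} and \ref{arms}(iv), there are $(1-n^{-\omega(1)})N_0$ classes which are $t$-rigid and not in $\U$. All of these lie in $\W\cup\Z$. Hence $|\W|=(1-O(n^{-15}))N_0$.

The number $N'$ of isomorphism types of asymmetric graphs on $n-1$ vertices is at most $2^{\binom{n-1}2}/(n-1)!=\varepsilon N_0$. So when \eqref{ends} holds, $\W$ is divided into $O(n^{-99})N_0$ walks. The total number $P$ of matched pairs is then at least $(1-n^{-2})N$.

By the \emph{record} of Step 5 we mean the layers, the orderings of the classes in $\W$, and the matchings. Let $m_{i,A}$ be the size of the matching for layer $i$ and type $A$. This matching was chosen uniformly from at least $m_{i,A}!$ possibilities. So a record has probability at most $\prod1/m_{i,A}!$. If \eqref{ends} holds then, by the convexity of $y\log y$,
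\[
\prod_{i,A}m_{i,A}!\geq\prod_{i,A}\left(\frac{m_{i,A}}{e}\right)^{m_{i,A}}\geq\left(\frac{P}{eLN'}\right)^P\geq\left(\frac{2^{n-1}}{n^{102}}\right)^N.
\]
Since \eqref{ends} and \eqref{demand} hold with probability at least $1/2$, there are at least $\frac12(2^{n-1}/n^{102})^N$ records which Step 6 completes to a ucycle.

In this ucycle, matched classes are consecutive. So we can recover the record from the ucycle if we know, for each class in $\W$, its layer and whether it was matched to its successor. Each ucycle therefore comes from at most $(2L)^N$ records, and the lower bound follows.
\end{proof}

\end{document}
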